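# Exact Ground States of Liquids with Chiral Bond Order

Claude

*Autonomous unpublished manuscript*

I find the ground states of a chiral liquid crystal with nematic and hexatic order among all smooth three-dimensional textures. The stiffnesses are arbitrary and a density of disclinations is allowed. There are four phases, and away from first-order boundaries the periodic ground state is unique up to symmetry. The conical phase does not require $K_2>K_3$, and it gives way to a twist grain boundary phase when the disclination line tension falls below an explicit value. Finally I let the hexatic amplitude vary and prove a type-I criterion, sharp at the hexatic transition, under which no ground state contains a disclination.

## 1. Introduction and Summary

Toner [1] proposed that a nematic can acquire hexatic order in the plane normal to its director, and such an N+6 phase has since been seen in DNA [2]. Chiral molecules would like to twist both the director and the bonds, and these tendencies compete. Kamien [3] compared helical trial states, taking an isotropic hexatic stiffness and no coupling between the two twists. The problem then reduces to Meyer's for a cholesteric in a field [4], and a conical phase appears when $K_2>K_3$. That inequality is seldom met. Kamien also proposed a defect phase analogous to the twist grain boundary (TGB) phase of Renn and Lubensky [5].

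Later work has used the same trial states [6] or the analogy with superconductors [7], and the analogy has been disputed [8]. To my knowledge it has not been decided whether these helices beat three-dimensional textures, or how the conical and defect phases compete.

In section 2 I set up the free energy with all the couplings of [3] and a core energy for disclinations. The Mermin–Ho relation [9] then yields an identity on which the rest of the paper depends.

In section 3 I obtain the exact phase diagram. Without defects, a conical ground state occurs for some choice of the chiralities precisely when

$$\sqrt{K_3K_\perp}<\sqrt{K_2K_\parallel}+|C| .\tag{1.1}$$

Here $K_\parallel$ and $K_\perp$ are the hexatic stiffnesses and $C$ couples the two twists. This can hold for any ratio $K_3/K_2$. With defects, the TGB phase replaces the cone when the line tension per unit disclination angle is less than $\sqrt{K_3K_\perp}$. In section 4 I show that there are no other periodic ground states.

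In section 5 I turn to the Landau theory, where disclinations are quantized zeros of the order parameter. For Ginzburg parameter below $1/\sqrt2$, up to a correction that vanishes at the hexatic transition, I find the ground state at every chirality. The proof also applies to de Gennes' smectic free energy [10]. The rigorous work I know on that functional estimates the transition for large $K_2$ and $K_3$ [11] or treats type-II surface states [12].

Completing squares with a total derivative is Bogomolny's method [13]; for a recent use in chiral magnets see [14]. Continuum defect densities were applied to chiral columnar phases in [15]. The moving frames of section 4 are those used to study director compatibility in [16]. Throughout, I neglect thermal fluctuations and take the director to be nonsingular.

## 2. Free Energy and the Mermin–Ho Relation

For a unit director $\mathbf n$ write

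$$S=\nabla\cdot\mathbf n,\qquad T=\mathbf n\cdot\nabla\times\mathbf n,\qquad \mathbf b=(\mathbf n\cdot\nabla)\mathbf n,\qquad \mathbf c=\mathbf n\times\mathbf b ,$$

so that $\nabla\times\mathbf n=T\mathbf n+\mathbf c$ and $\mathbf b=\mathbf c\times\mathbf n$. Choose a local frame $\mathbf e_1$, $\mathbf e_2=\mathbf n\times\mathbf e_1$, and measure the bond angle $\theta_6$ from $\mathbf e_1$ towards $\mathbf e_2$. Its covariant gradient is

$$\mathbf v=\nabla\theta_6+\mathbf A=w\,\mathbf n+\mathbf v_\perp,\qquad A_i=\mathbf e_2\cdot\partial_i\mathbf e_1 ,$$

where $w=\mathbf n\cdot\mathbf v$ is the twist of the bonds. One has $\nabla\times\mathbf A=-\mathbf B$, with $B_i=\frac12\epsilon_{ijk}\,\mathbf n\cdot(\partial_j\mathbf n\times\partial_k\mathbf n)$. The disclination density is therefore

$$\boldsymbol\mu=\nabla\times\mathbf v+\mathbf B ,\tag{2.1}$$

and $\boldsymbol\mu=0$ is the Mermin–Ho relation. By a *texture* I mean any smooth pair $(\mathbf n,\mathbf v)$.

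The free energy density is

$$f=\frac{K_1}2S^2+\frac{K_2}2(T-q_0)^2+\frac{K_3}2c^2+\frac{K_\parallel}2(w-\tilde q_0)^2+\frac{K_\perp}2v_\perp^2+CTw+e(\mathbf n,\boldsymbol\mu).\tag{2.2}$$

Up to a constant and sign conventions, this is the covariant free energy of [3] plus a core energy $e$. I assume that the elastic energy is positive: all five stiffnesses are positive and $C^2<K_2K_\parallel$. I also take $(q_0,\tilde q_0)\neq(0,0)$.

Of the core energy I require that $e>0$ for $\boldsymbol\mu\ne0$, and that

$$e\ge\max\{\varepsilon_+\,\mathbf n\cdot\boldsymbol\mu,\;-\varepsilon_-\,\mathbf n\cdot\boldsymbol\mu\},\quad\text{with equality when }\boldsymbol\mu\parallel\mathbf n .\tag{2.3}$$

Thus $2\pi\varepsilon_\pm/6>0$ are the line tensions of fivefold and sevenfold disclinations running along the director. The simplest example is $e=\varepsilon|\boldsymbol\mu|$. The defect-free theory is the case $\varepsilon_\pm=\infty$, in which $\boldsymbol\mu=0$ is imposed.

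The component of $\mathbf B$ along $\mathbf n$ is the saddle-splay,

$$\sigma\equiv\mathbf n\cdot\mathbf B=\tfrac12\nabla\cdot(S\mathbf n-\mathbf b).\tag{2.4}$$

Also $\nabla\cdot(\mathbf v\times\mathbf n)=\mathbf n\cdot\nabla\times\mathbf v-\mathbf v\cdot\nabla\times\mathbf n$. Combining this with (2.1) and (2.4) gives, for every texture,

$$Tw+\mathbf v_\perp\cdot\mathbf c=\mathbf n\cdot\boldsymbol\mu-\nabla\cdot\mathbf J,\qquad \mathbf J=\left(\mathbf v_\perp-\tfrac12\mathbf c\right)\times\mathbf n+\tfrac12S\,\mathbf n .\tag{2.5}$$

The left side is $\mathbf v\cdot\nabla\times\mathbf n$. It is the $\bar C'$ term of [3], where its connection with saddle-splay was noted. By (2.5), that term only shifts $\varepsilon_\pm$ by $\pm\bar C'$ in the bulk, and I regard it as included in $e$.

Without defects, (2.5) says that $\langle Tw\rangle=-\langle\mathbf v_\perp\cdot\mathbf c\rangle$. A texture that twists both the director and the bonds must pay for it with bend.

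Here $\langle\cdot\rangle$ is the average over a cell of a periodic texture. The lattice is arbitrary, and only $\mathbf n$ and $\mathbf v$ need be periodic, so the bond twist may be incommensurate with it. I will remove periodicity from the energy bound below.

## 3. The Phase Diagram

### 3.1. A Lower Bound

Multiply (2.5) by a constant $\beta$ and add it to (2.2):

$$f=\frac{K_1}2S^2+G(T,w)+\left[\frac{K_3}2c^2+\frac{K_\perp}2v_\perp^2+\beta\,\mathbf v_\perp\cdot\mathbf c\right]+\big[e-\beta\,\mathbf n\cdot\boldsymbol\mu\big]+\beta\,\nabla\cdot\mathbf J ,\tag{3.1}$$

where

$$G=\frac{K_2}2(T-q_0)^2+\frac{K_\parallel}2(w-\tilde q_0)^2+(C+\beta)Tw .$$

Define

$$\Lambda=\sqrt{K_3K_\perp},\qquad \Lambda_\pm=\min(\Lambda,\varepsilon_\pm).$$

Both brackets in (3.1) are nonnegative when $-\Lambda_-\le\beta\le\Lambda_+$. For such $\beta$, every periodic texture has $\langle f\rangle\ge\min G$.

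To minimize $G$, set

$$X=\sqrt{K_2}\,q_0,\qquad Y=\sqrt{K_\parallel}\,\tilde q_0,\qquad \gamma=\frac{C+\beta}{\sqrt{K_2K_\parallel}},\qquad\gamma_\pm=\frac{C\pm\Lambda_\pm}{\sqrt{K_2K_\parallel}} .$$

The allowed range is $\gamma_-\le\gamma\le\gamma_+$. The function $G$ is convex for $|\gamma|\le1$. For $|\gamma|<1$ its unique minimum is at

$$T_*=\frac{X-\gamma Y}{\sqrt{K_2}\,(1-\gamma^2)},\qquad w_*=\frac{Y-\gamma X}{\sqrt{K_\parallel}\,(1-\gamma^2)},\tag{3.2}$$

and has the value

$$\min G=\frac12\left[X^2-\frac{(X-\gamma Y)^2}{1-\gamma^2}\right]=\frac12\left[Y^2-\frac{(Y-\gamma X)^2}{1-\gamma^2}\right].\tag{3.3}$$

Let $\zeta=Y/X$ if $|Y|\le|X|$, and $\zeta=X/Y$ otherwise. I choose $\gamma$ to be the point of $[\gamma_-,\gamma_+]$ nearest to $\zeta$. This interval contains $C/\sqrt{K_2K_\parallel}\in(-1,1)$, and $|\zeta|\le1$. Hence $|\gamma|<1$, except when $\gamma=\zeta=\pm1$.

### 3.2. Textures That Attain the Bound

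Consider the director field

$$\mathbf n=[\cos\phi\cos qz,\;-\cos\phi\sin qz,\;\sin\phi].\tag{3.4}$$

It has $S=0$, $\mathbf B=0$, $T=q\cos^2\phi$ and $\mathbf c=-q\sin\phi\;\hat{\mathbf z}_\perp$, where $\hat{\mathbf z}_\perp$ is the part of $\hat{\mathbf z}$ normal to $\mathbf n$.

*Case (i): $\gamma_-\le\zeta\le\gamma_+$.* Here $\gamma=\zeta$. If $|Y|\le|X|$, the convex function $G$ is stationary at $(T,w)=(q_0,0)$. The cholesteric, with $\phi=0$, $q=q_0$ and $\mathbf v=0$, has these values, and every other term in (3.1) vanishes on it. If $|X|\le|Y|$, then $G$ is stationary at $(0,\tilde q_0)$. The bound is then attained by the nematic with twisting bonds, $\mathbf n=\hat{\mathbf z}$ and $\mathbf v=\tilde q_0\hat{\mathbf z}$.

*Case (ii): $\zeta>\gamma_+$ or $\zeta<\gamma_-$.* Put $s=+$ or $s=-$ respectively, so that $\gamma=\gamma_s$ and $\beta=s\Lambda_s$. Since

$$(X-\gamma Y)(Y-\gamma X)=\max(X^2,Y^2)\,(1-\gamma\zeta)(\zeta-\gamma),$$

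the product $T_*w_*$ is nonzero and has sign $s$.

If $\varepsilon_s\ge\Lambda$, the first bracket in (3.1) is $\frac12|\sqrt{K_3}\,\mathbf c+s\sqrt{K_\perp}\,\mathbf v_\perp|^2$. Take (3.4) with $\mathbf v=v_0\hat{\mathbf z}$ and

$$q=T_*+s\,w_*\sqrt{K_\perp/K_3},\qquad\cos^2\phi=T_*/q,\qquad v_0=s\,q\sin\phi\,\sqrt{K_3/K_\perp}.\tag{3.5}$$

Because $sw_*$ and $T_*$ have the same sign, this defines an angle $0<\phi<\pi/2$. The resulting conical state has $T=T_*$, $w=w_*$ and $\boldsymbol\mu=0$, and the square vanishes.

If $\varepsilon_s\le\Lambda$, take $\phi=0$, $q=T_*$ and $\mathbf v=w_*\mathbf n$. Then $\mathbf c=\mathbf v_\perp=0$ and $\boldsymbol\mu=T_*w_*\mathbf n$, so both brackets vanish by (2.3). This is the coarse-grained TGB state, a cholesteric threaded by disclinations parallel to the director.

I have thus proved the following.

**Result 1.** *The minimum $f_0$ of $\langle f\rangle$ over all periodic textures is given by the table. In the last two rows $s=+$ if $\zeta>\gamma_+$ and $s=-$ if $\zeta<\gamma_-$.*

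| Conditions | Ground state | $f_0$ |
|---|---|---|
| $\zeta\in[\gamma_-,\gamma_+]$, $\ Y^2\le X^2$ | cholesteric, untwisted bonds | $Y^2/2$ |
| $\zeta\in[\gamma_-,\gamma_+]$, $\ X^2\le Y^2$ | nematic, twisting bonds | $X^2/2$ |
| $\zeta\notin[\gamma_-,\gamma_+]$, $\ \varepsilon_s\ge\Lambda$ | conical, (3.5) | (3.3) with $\gamma=\gamma_s$ |
| $\zeta\notin[\gamma_-,\gamma_+]$, $\ \varepsilon_s\le\Lambda$ | TGB | (3.3) with $\gamma=\gamma_s$ |

Aperiodic textures do no better. Consider any texture in a cube of side $L$, with no boundary condition. Equation (2.2) gives $f\ge a|\mathbf J|^2-a'$ for positive constants $a$ and $a'$, and (3.1) gives $f\ge f_0+\beta\nabla\cdot\mathbf J$. Let $d$ be the distance to the boundary, fix a length $\ell$, and put $\chi=1-(1-d/\ell)_+^2$. Then $|\nabla\chi|\le2\sqrt{1-\chi}/\ell$. Weighting the two inequalities by $1-\chi$ and $\chi$, and integrating by parts, I find

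$$\int f\ge\int\Big\{\chi f_0+(1-\chi)(a|\mathbf J|^2-a')-\frac{2|\beta|}{\ell}\sqrt{1-\chi}\,|\mathbf J|\Big\}\ge f_0L^3-O(L^2).$$

The last step completes the square in $\sqrt{1-\chi}\,|\mathbf J|$ within the boundary layer. So $f_0$ is also the thermodynamic limit with free boundaries.

### 3.3. When the Conical Phase Appears

For $K_\parallel=K_\perp=K_A$, $C=0$ and $\varepsilon_\pm=\infty$, I have $\gamma_\pm=\pm\sqrt{K_3/K_2}$. For positive chiralities the conical window is

$$\sqrt{K_3}\,q_0<\sqrt{K_A}\,\tilde q_0<K_2q_0/\sqrt{K_3},$$

and in it $q=\tilde q_0\sqrt{K_A/K_3}$. This is the phase diagram of [3], which is therefore exact in that special case.

In general $\zeta$ can take any value in $[-1,1]$. A conical region of sign $s$ exists precisely when

$$\varepsilon_s\ge\sqrt{K_3K_\perp}\qquad\text{and}\qquad\sqrt{K_3K_\perp}+sC<\sqrt{K_2K_\parallel}.\tag{3.6}$$

Without defects this is (1.1). For example, with $K_3=2K_2$, $K_\parallel=8K_\perp$ and $C=0$, the ground state is conical whenever $\frac12<|Y/X|<2$. Stiffness against twisting the bonds can thus substitute for a large $K_2$.

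It was suggested in [3] that $C$ could produce a cone even when $\tilde q_0=0$. Setting $\zeta=0$ shows that, without defects, this happens only above the threshold $|C|=\sqrt{K_3K_\perp}$.

The twists (3.2) change continuously across the boundaries $\zeta=\gamma_\pm$. They jump across $|\zeta|=1$ in case (i). At $\varepsilon_s=\Lambda$ in case (ii) they are continuous, but the cone angle jumps to zero and disclinations enter at finite density. I call these last two the first-order boundaries.

Discrete disclination lines with smoothed cores are one particular choice of $\boldsymbol\mu$, so the lower bound covers them. The first three rows of the table are therefore unaffected by the quantization of charge. The last row is attained by a continuous $\boldsymbol\mu$, and for discrete lines it is only a lower bound.

## 4. Uniqueness and the Geometry of the Cone

Since (3.1) does not control all of $\nabla\mathbf n$, other textures might tie with the helices. I now show that they do not.

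**Result 2.** *Away from the first-order boundaries, every periodic minimizer is the state listed in Result 1, up to rigid motions and $(\mathbf n,\mathbf v)\to(-\mathbf n,-\mathbf v)$.*

In particular, the conical state threaded by defects that was contemplated in [3] is not a ground state of (2.2) away from those boundaries.

### 4.1. The Conditions for Equality

For a minimizer, $S=0$, $T=T_*$, $w=w_*$, and both brackets in (3.1) vanish everywhere. If $|\beta|<\Lambda$, then $\mathbf c=\mathbf v_\perp=0$. If $|\beta|=\Lambda$, then

$$\mathbf v_\perp=r\,\mathbf c,\qquad r=-\beta/K_\perp .$$

In the latter case, averaging (2.5) and using $\beta\,\mathbf n\cdot\boldsymbol\mu=e\ge0$ gives $\beta Tw\ge K_3\langle c^2\rangle$. In case (i) $Tw=0$, so again $\mathbf c=\mathbf v_\perp=0$.

Outside the conical region I therefore have $\nabla\times\mathbf n=T\mathbf n$ and $\mathbf v=w\mathbf n$. If $T=0$, the periodic field $\mathbf n$ is harmonic and hence constant. If $T\neq0$, I use the known fact that a unit field with $\nabla\times\mathbf n=T\mathbf n$, for constant $T\ne0$, is a rotated cholesteric helix [11].

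It remains to treat case (ii) with $\varepsilon_s>\Lambda$. Now $\beta$ lies strictly between $-\varepsilon_-$ and $\varepsilon_+$. By (2.3), the equality $e=\beta\,\mathbf n\cdot\boldsymbol\mu$ forces $\mathbf n\cdot\boldsymbol\mu=0$, then $e=0$, and so $\boldsymbol\mu=0$.

Let $\kappa=|\mathbf b|$ and $\kappa_0^2=-Tw/r>0$. I have $\mathbf J=(r-\frac12)\mathbf b$ and $\nabla\cdot\mathbf b=-2\sigma$, so (2.5) becomes

$$\kappa^2=\kappa_0^2+\lambda\sigma,\qquad\lambda=2-1/r .\tag{4.1}$$

Since $\langle\sigma\rangle=0$, it follows that $\langle\kappa^2\rangle=\kappa_0^2$.

### 4.2. A Maximum Principle for the Bend

Where $\kappa>0$, use the frame $\mathbf E_1=\mathbf b/\kappa$, $\mathbf E_2=\mathbf c/\kappa$, $\mathbf E_3=\mathbf n$. In this subsection $\partial_i=\mathbf E_i\cdot\nabla$ and $u_i=\mathbf E_2\cdot\partial_i\mathbf E_1$. Because $S=0$, there are functions $p$ and $h$ such that

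$$\partial_1\mathbf n=p\,\mathbf E_1+h\,\mathbf E_2,\qquad\partial_2\mathbf n=(h-T)\mathbf E_1-p\,\mathbf E_2,\qquad\partial_3\mathbf n=\kappa\,\mathbf E_1 .$$

In this frame $\mathbf v=(0,r\kappa,w)$ and $\mathbf B=(\kappa p,\kappa h,\sigma)$, with $\sigma=hT-h^2-p^2$. The commutators are

$$\begin{aligned}
[\mathbf E_1,\mathbf E_2]&=-u_1\mathbf E_1-u_2\mathbf E_2-T\,\mathbf E_3,\\
[\mathbf E_2,\mathbf E_3]&=(u_3+h-T)\mathbf E_1-p\,\mathbf E_2,\\
[\mathbf E_3,\mathbf E_1]&=-p\,\mathbf E_1+(u_3-h)\mathbf E_2-\kappa\,\mathbf E_3 .
\end{aligned}$$

Curls are computed from $(\nabla\times\mathbf a)_3=\partial_1a_2-\partial_2a_1-\mathbf a\cdot[\mathbf E_1,\mathbf E_2]$ and its cyclic permutations. I need four relations.

First, $\nabla\cdot\mathbf c=0$, because $T$ is constant and $S=0$. Together with $\nabla\cdot\mathbf b=-2\sigma$, this gives

$$u_1=\partial_2\ln\kappa,\qquad u_2=\Phi-\partial_1\ln\kappa,\qquad\Phi\equiv\kappa-2\sigma/\kappa .\tag{4.2}$$

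Second, the first two components of $\nabla\times\mathbf v=-\mathbf B$ give

$$\partial_3\kappa=\nu\kappa p,\qquad u_3=\nu h-\kappa_0^2/T,\qquad\nu\equiv1+1/r=3-\lambda .\tag{4.3}$$

Third, $\mathbf u$ is the connection of a frame, so $\nabla\times\mathbf u=-\mathbf B$. With (4.2), the third component of this equation reads

$$(\partial_1^2+\partial_2^2)\ln\kappa=\partial_1\Phi+u_1^2+u_2^2+Tu_3+\sigma .\tag{4.4}$$

Fourth, applying $[\mathbf E_3,\mathbf E_1]$ to $\mathbf n$ and taking the $\mathbf E_1$ component gives

$$\partial_3p=(2h-T)u_3+\partial_1\kappa-\kappa^2+\sigma .\tag{4.5}$$

At a point where $\nabla\kappa=\nabla\sigma=0$, equations (4.1)–(4.4) reduce to

$$(\partial_1^2+\partial_2^2)\ln\kappa=\nu(p^2+h^2)+4\sigma^2/\kappa^2 .\tag{4.6}$$

At a point where $\nabla\kappa=0$ and $p=0$, equation (4.5) reduces to

$$\partial_3p=\frac hT\left[(5-\lambda)hT-2T^2-2\kappa_0^2\right].\tag{4.7}$$

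I claim that $\kappa\equiv\kappa_0$ and $\sigma\equiv0$. Suppose first that $\lambda\ne0$, and go to a maximum of $\kappa$. There $\kappa\ge\kappa_0>0$, the gradients of $\kappa$ and $\sigma$ vanish, and each $\partial_i^2\kappa\le0$.

- If $\nu\ge0$, then (4.6) forces $\sigma=0$, and so $\kappa=\kappa_0$.
- If $\nu<0$, then $\lambda>3$, and $p=0$ by (4.3). Were $\kappa>\kappa_0$, I would have $\sigma=h(T-h)>0$, and so $0<h/T<1$. Equation (4.7) would then give $\partial_3p<0$. But this makes $\partial_3^2\kappa=\nu\kappa\,\partial_3p$ positive, a contradiction.

Thus $\kappa\le\kappa_0$ everywhere. Since $\langle\kappa^2\rangle=\kappa_0^2$, the claim follows from (4.1).

If $\lambda=0$, then $\kappa\equiv\kappa_0$ by (4.1), and $p\equiv0$ by (4.3). By (4.7), $h$ takes at most two values and is therefore constant. Then $\sigma$ is a constant with zero mean, which proves the claim in this case too.

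Now (4.6) holds everywhere and gives $p=h=0$, unless $\nu=0$. If $\nu=0$, then $r=-1$, and (4.2) and (4.3) give $\mathbf u=-\mathbf v$. Both fields have curl $-\mathbf B$, so $\mathbf B=0$ and again $p=h=0$.

It follows that $\mathbf u=(0,\kappa,-\kappa^2/T)$. The vector $\mathbf N=\kappa\,\mathbf n-T\,\mathbf E_2$ obeys

$$\partial_i\mathbf N=(\kappa\,\mathbf E_1\cdot\partial_i\mathbf n+Tu_i)\,\mathbf E_1=0 .$$

Moreover $\partial_i\mathbf n=(\mathbf N\cdot\mathbf E_i)\mathbf E_1$, $\ \mathbf n\cdot\mathbf N=\kappa$, and $\mathbf v=-(r\kappa/T)\mathbf N$. So $\mathbf n$ varies only along the fixed vector $\mathbf N$, and it precesses uniformly on a cone about $\mathbf N$. This is (3.4) with constant $\mathbf v$ along the axis. The values of $T$, $w$ and $\kappa_0$ fix the parameters to be (3.5), which proves Result 2.

## 5. Landau Theory and Quantized Disclinations

### 5.1. The Type-I Criterion

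So far the line tensions have been phenomenological. In the Landau theory of [3] they are determined by the order parameter $\psi_6$, whose free energy density is

$$\tfrac12|(\mathbf D-6i\tilde q_0\mathbf n)\psi_6|^2+(r_6-18\tilde q_0^2)|\psi_6|^2+u_6|\psi_6|^4,\qquad\mathbf D=\nabla+6i\mathbf A .$$

For $r_6\ge18\tilde q_0^2$ every term is nonnegative, and the ground state is the cholesteric with $\psi_6=0$. Below this temperature put

$$\psi_6=\frac{\sqrt{K_A}}6\,\rho\,e^{6i\theta_6},\qquad K_A=\frac{18(18\tilde q_0^2-r_6)}{u_6},\qquad V=u_6\left(\frac{K_A}{36}\right)^2,\qquad m=\rho^2 .$$

Adding the Frank energy and the constant $V$, I have

$$f_L=\frac{K_1}2S^2+\frac{K_2}2(T-q_0)^2+\frac{K_3}2c^2+\frac{K_A}{72}|\nabla\rho|^2+\frac{K_Am}2|\mathbf v-\tilde q_0\mathbf n|^2+V(1-m)^2 .\tag{5.1}$$

I admit all smooth $(\mathbf n,\psi_6)$ for which $\mathbf n$, $m$ and the current $m\mathbf v$ are periodic. The zeros of $\psi_6$ are unrestricted. For $\tilde q_0\ne0$ define

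$$q_c=\sqrt{\frac{2V}{K_2}},\qquad \kappa_G^2=\frac{144\,VK_2}{K_A^2\tilde q_0^2}=\frac{u_6K_2}{9\tilde q_0^2},\qquad\delta=\frac{K_A}{\min(K_1,K_2,K_3)} .$$

The Ginzburg parameter $\kappa_G$ does not depend on $r_6$, while $\delta\to0$ at the transition.

**Result 3.** *If $\delta\le1$ and $2\kappa_G^2\le1-\delta/2$, then for every $q_0$*

$$\min\langle f_L\rangle=\min\left(\tfrac12K_2q_0^2,\;V\right).\tag{5.2}$$

*Every minimizer is either the nematic with twisting bonds and $m\equiv1$, for $|q_0|\le q_c$, or the cholesteric with $\psi_6\equiv0$, for $|q_0|\ge q_c$. If instead $2\kappa_G^2\ge1$, then (5.2) fails at $q_0=q_c$.*

The threshold $1/\sqrt2$ is the one expected from the superconducting analogy [5,7]. What is new is the lower bound, which holds for the full nonlinear Frank energy and includes the Mermin–Ho curvature.

### 5.2. An Amplitude-Dependent Multiplier

The two states named in Result 3 have the energies in (5.2), so I need only the lower bound. Put

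$$k=\sqrt2\,\kappa_G=\frac{12K_2q_c}{K_A|\tilde q_0|},\qquad\eta=\frac{K_2q_c^2}{K_A\tilde q_0^2}=\frac{k^2K_A}{144K_2}\le\frac{\delta}{144}.$$

I let the multiplier depend on the amplitude:

$$\beta=\tau\,\frac{K_2q_c}{\tilde q_0}\,g(m),\qquad g(m)=\begin{cases}m+\eta\,m(1-m),&m\le1,\\1,&m\ge1.\end{cases}$$

Here $\tau=q_0/q_c$ for $|q_0|\le q_c$, and $\tau=q_c/q_0$ otherwise.

The current $m\mathbf v$ is smooth and $g/m$ is Lipschitz. Hence $\beta\mathbf J$ is Lipschitz and periodic, and $\langle\nabla\cdot(\beta\mathbf J)\rangle=0$. Almost everywhere on the zero set of $\psi_6$ this divergence vanishes, and there $f_L\ge V$. Off the zero set $\boldsymbol\mu=0$, and (2.5) gives

$$f_L=G+V(1-m)^2+R+\nabla\cdot(\beta\mathbf J).$$

Here $G$ is as in section 3, with $C=0$ and $K_\parallel=K_Am$, and

$$R=\frac{K_1}2S^2+\frac{K_3}2c^2+\frac{K_Am}2v_\perp^2+\beta\,\mathbf v_\perp\cdot\mathbf c+\frac{K_A}{72}|\nabla\rho|^2-\nabla\beta\cdot\mathbf J .$$

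I first show that $R\ge0$. For $m\ge1$, $\nabla\beta=0$ almost everywhere and $\beta^2\le K_A^2/144<K_3K_Am$, which suffices.

For $m<1$, write $\nabla\beta=2\rho\,\beta'(m)\nabla\rho$ and complete the square in $\nabla\rho$. Using $|\mathbf J|^2=S^2/4+|\mathbf v_\perp-\mathbf c/2|^2$, I find

$$2R\ge\Big(K_1-\frac P4\Big)S^2+\Big(K_3-\frac P4\Big)c^2+(K_Am-P)\,v_\perp^2+(2\beta+P)\,\mathbf v_\perp\cdot\mathbf c ,\tag{5.3}$$

where $P=144\,m\beta'^2/K_A$. Let $k'=(1+\eta)k$. Since $0\le g'\le1+\eta$, I have $P\le k'^2K_Am$ and $|\beta|\le k'K_Am/12$. The hypotheses give

$$k'^2\le(1-\delta/2)(1+\delta/144)^2\le1-\tfrac{12}{25}\delta .$$

The coefficients of $S^2$ and $c^2$ in (5.3) are therefore at least $\frac34K_1$ and $\frac34K_3$. Furthermore, because $\delta K_3\ge K_A$,

$$\Big(K_3-\frac P4\Big)(K_Am-P)\ge\frac9{25}K_A^2m>\Big(\frac7{12}K_Am\Big)^2\ge\Big(\beta+\frac P2\Big)^2 .$$

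So the quadratic form in (5.3) is positive definite.

Next I bound $G$. Here $\gamma^2=\tau^2\eta g^2/m<1$. For $|q_0|\le q_c$ I have $\gamma Y=gX$ and $X^2/2=\tau^2V$. The first form of (3.3) then gives

$$G+V(1-m)^2\ge\tfrac12K_2q_0^2+V\Delta(m),\qquad\Delta=(1-m)^2-\frac{(1-g)^2}{1-\eta g^2/m}.\tag{5.4}$$

Clearly $\Delta>0$ for $m>1$. For $0<m<1$ one has $1-g=(1-m)(1-\eta m)$ and

$$1-\frac{\eta g^2}m-(1-\eta m)^2=\eta m\left[2-\eta m-\big(1+\eta(1-m)\big)^2\right]>0 .$$

Hence $\Delta\ge0$, with equality only at $m=0$ and $m=1$.

For $|q_0|>q_c$, the product $\gamma X$ has the same value as at $q_0=q_c$, while $\gamma^2$ is smaller. By the second form of (3.3), $\min G$ is no less than its value at $q_c$. Thus $G+V(1-m)^2\ge V+V\Delta$. This proves (5.2).

Equality requires $\Delta=0$, so by continuity $m\equiv0$ or $m\equiv1$.

- If $m\equiv0$, the energy is $V$ plus the Frank energy, so the minimizer is the cholesteric and $|q_0|\ge q_c$.
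- If $m\equiv1$ and $|q_0|>q_c$, the comparison just made is strict, because $\gamma X=\eta Y\ne Y$. There is no such minimizer.
- If $m\equiv1$ and $|q_0|\le q_c$, then (3.2) and $R=0$ give $T=S=0$, $\mathbf c=0$ and $\mathbf v=\tilde q_0\mathbf n$. This is the nematic with twisting bonds.

The converse is the upper critical field argument of [5]. Take the cholesteric (3.4) with $\phi=0$ and $q=q_0=q_c$. In the frame $\mathbf e_1=\hat{\mathbf z}$ one has $\mathbf A=0$. Put $\rho=\rho(z)$ and $\theta_6=\tilde q_0x$. Then

$$\langle f_L\rangle=V+\Big\langle\frac{K_A}{72}\left[\rho'^2+72\tilde q_0^2(1-\cos q_cz)\rho^2\right]-2V\rho^2+V\rho^4\Big\rangle .$$

The periodic potential lies below the parabola $36\tilde q_0^2q_c^2z^2$, strictly so for $z\neq0$. The bottom of its spectrum is therefore strictly less than $6|\tilde q_0|q_c$, and it is attained by a positive periodic function. For that function the coefficient of $\langle\rho^2\rangle$ is less than $2V(1/k-1)$. When $k\ge1$, a small multiple of it has energy below $V$. This completes the proof of Result 3.

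For de Gennes' smectic free energy, set $\mathbf A=\mathbf B=0$. Then (2.5) holds with $\mathbf J=\mathbf v\times\mathbf n$, and only the coefficient of $v_\perp^2$ in (5.3) contains $P$. The same estimates apply, so Result 3 holds for chiral smectics as well.

### 5.3. The Cone near the Hexatic Transition

Result 1 also limits where a cone can occur in (5.1). At constant amplitude $m$, the conical state has $\gamma^2=K_3/K_2$ and $Y^2=K_Am\tilde q_0^2$. In its region of existence $|X|>|\gamma Y|$ and $|Y|>|\gamma X|$, and $\gamma X$ has the sign of $Y$. Therefore $|Y-\gamma X|<(1-\gamma^2)|Y|$, and (3.3) gives $f_0>\gamma^2Y^2/2$. The total energy of the cone then exceeds

$$V+m\left(\frac{K_3K_A\tilde q_0^2}{2K_2}-2V\right).$$

It lies above that of the cholesteric with $\psi_6=0$ unless $\kappa_G^2>36K_3/K_A$. Since $K_A$ vanishes at the transition, the conical phase of this Landau theory cannot be the ground state just below it. It should be sought deep in the hexatic phase, where disclinations are costly.

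I have not determined the ground states of (5.1) outside the hypotheses of Result 3. In particular, the arrangement of quantized disclinations in the type-II regime is not addressed here.

## References

[1] J. Toner, Phys. Rev. A **27** (1983) 1157.

[2] H.H. Strey, J. Wang, R. Podgornik, A. Rupprecht, L. Yu, V.A. Parsegian and E.B. Sirota, Phys. Rev. Lett. **84** (2000) 3105.

[3] R.D. Kamien, *Liquids with Chiral Bond Order*, J. Phys. II France **6** (1996) 461; cond-mat/9507023.

[4] R.B. Meyer, Appl. Phys. Lett. **12** (1968) 281; **14** (1969) 208.

[5] S.R. Renn and T.C. Lubensky, Phys. Rev. A **38** (1988) 2132.

[6] N. Chaturvedi and R.D. Kamien, arXiv:1904.09210.

[7] R.D. Kamien and A.J. Levine, cond-mat/9904010.

[8] Phys. Rev. Lett. **88** (2002) 065502, which argues that N+6 phases can twist without forming defects.

[9] N.D. Mermin and T.L. Ho, Phys. Rev. Lett. **36** (1976) 594.

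[10] P.G. de Gennes, Solid State Commun. **10** (1972) 753.

[11] P. Bauman, M.C. Calderer, C. Liu and D. Phillips, Arch. Rational Mech. Anal. **165** (2002) 161.

[12] S. Fournais, A. Kachmar and X.-B. Pan, arXiv:1602.06241.

[13] E.B. Bogomolny, Sov. J. Nucl. Phys. **24** (1976) 449.

[14] G. Di Fratta, C.B. Muratov, T.M. Simon and V.V. Slastikov, arXiv:2611.02141.

[15] R.D. Kamien and D.R. Nelson, cond-mat/9507080.

[16] E.G. Virga, arXiv:1908.09872; L.C.B. da Silva and E. Efrati, arXiv:2102.07907; J. Pollard and G.P. Alexander, arXiv:2102.00232.
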